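\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\usepackage{bm,braket,amsthm,hyperref}
\usepackage{float}
\makeatletter
\let\newfloat\newfloat@ltx
\makeatother
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dt}{\delta t}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Up}{U_\mathrm{prep}}
\newcommand{\vac}{\ket{\bm{0}}}
\newcommand{\pf}{p_\mathrm{f}}
\newcommand{\tw}{t_\mathrm{w}}

\begin{document}

\title{Shot-optimal measurement of the global Trotter error and precision-guaranteed Hamiltonian simulations with nearly the fewest steps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adaptive Trotterization selects stepsizes from errors measured on a quantum computer, but existing schemes monitor individual steps and do not determine the error of the final state. Here we show how to measure this global error on lattices, without ancillary qubits and with all higher-order and statistical corrections bounded. The method counts clusters of flipped qubits after an echo between two Trotter circuits whose stepsizes are independent of the error tolerance. For $L$ qubits and a light cone of volume $v\le L$, it resolves the error coefficient on the scale $\sqrt{L}$ with $O(1+v^2/L)$ shots, which is optimal when state preparation is a black box. One shot suffices when $v\ll\sqrt{L}$, and $O(L)$ shots suffice for any initial state and time. A convex program based on such measurements then gives stepsizes for which the final error is provably within the tolerance. The number of steps is within a factor arbitrarily close to one of the minimum over all stepsize sequences, down to a chosen resolution. The results hold at any order and for time-dependent Hamiltonians.
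\end{abstract}

\maketitle

\section{Introduction}
Product formulas~\cite{Lloyd,Suzuki} turn many-body dynamics into quantum circuits without ancillary qubits. Their cost is set by the number of Trotter steps, and one would like to use no more steps than the required precision demands.

Finding that number is difficult. Commutator bounds~\cite{Childs} and their recent refinements~\cite{Liu} describe the worst initial state, while average-case bounds~\cite{ZhaoRandom} do not certify a given one. Classical calculations provide asymptotic error estimates~\cite{Maxwell} and rigorous estimates for shallow circuits~\cite{BPT}, but the cost of the latter is exponential in the light-cone volume.

An alternative is to let the quantum computer measure its own error. Ikeda, Kono, and Fujii~\cite{IKF} compared formulas of orders $m$ and $n>m$ at every step, and adapted the stepsize with an algorithm called Trotter$(m,n)$. Their guarantee neglects subleading terms, and the number of shots at each step grows as the inverse square of the one-step tolerance. They also regarded the fidelity version as practical only for small systems, since it relies on a return probability that decays exponentially with the number $L$ of qubits. Zhao, Zhou, and Childs~\cite{ZZC} estimated one-step errors from $O(L^2)$ randomized measurements per checkpoint, assuming that each checkpoint controls the error until the next. ADA-Trotter~\cite{ADA} monitors conserved quantities instead, and its measurement cost has recently been much reduced~\cite{Ren}. Quantum estimation of Trotter errors has also been studied in Refs.~\cite{Rendon,Dion}. The adaptive schemes above do not measure the error of the final state, which can be far below the sum of one-step errors because of interference~\cite{Tran,Layden}.

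In this paper, we measure the final-state error itself and minimize the number of steps against it. We first prove that, for any sequence of stepsizes, the fidelity is determined by the norm of a single vector up to a controlled remainder (Theorem~\ref{thm:law}). We then measure this norm by counting clusters of flipped qubits after an echo (Theorem~\ref{thm:count}). The count is self-averaging, so a larger system needs fewer shots, and a lower bound shows that the number of shots is optimal (Theorem~\ref{thm:lower}). Finally, we obtain stepsizes with a guaranteed final error and nearly the fewest steps (Theorem~\ref{thm:opt}). One set of measurements serves all tolerances. For a product initial state and an evolution time $L^{o(1)}$, taking the whole set is asymptotically cheaper than running the resulting simulation once.

Several ingredients are known. We use the exact defect of a splitting formula~\cite{Auzinger,Childs}, step halving~\cite{Hairer}, and amplification by repetition~\cite{Kimmel}, and our circuit is a multistep version of the echo in Ref.~\cite{IKF}. Gaussian fidelity decay is familiar from the linear-response theory of echoes~\cite{Gorin}. Convergent expansions for related amplitudes appear in Refs.~\cite{BGM,Wild}, and local substitutes for a return probability in Refs.~\cite{Khatri,Karch}. Our contributions are the uniform remainder bounds, the counting estimator with its optimal shot number, and the global optimization of stepsizes.

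\section{Measuring the global Trotter error}\label{sec:measure}
This section first identifies the quantity that governs the final error, and then gives a circuit that measures it. Proofs of the theorems are in the appendices.

\subsection{Expressing the fidelity by an error vector}
We place $L$ qubits on a $D$-dimensional hypercubic lattice of side $L^{1/D}$, open or periodic, and measure distances in the maximum norm. The Hamiltonian $H(s)=\sum_jH_j(s)$ may depend on the time $s$. Each $H_j$ acts within a fixed distance of site $j$, and it is continuous and bounded together with its first $m+1$ derivatives. The exact propagator is $U(s',s)$.

A Trotter step $T_m(s,\tau)$, with $0\le\tau\le1$, is a circuit of fixed depth and layout. Its gates have a fixed range and continuous, bounded derivatives in $(s,\tau)$ up to order $m+2$. The step has order $m\ge1$, meaning that, as $\tau\to0$ at fixed $L$,
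\begin{align}\label{eq:order}
U^\dag(s+\tau,s)T_m(s,\tau)=1-i\tau^{m+1}E(s)+O(\tau^{m+2}).
\end{align}
This defines the Hermitian error operator $E(s)$. The setting includes the Lie-Trotter and Suzuki formulas, and their time-dependent versions, when $H$ is split into a fixed number of groups of commuting terms.

The initial state is $\ket{\psi_0}=\Up\vac$, where $\Up$ is a nearest-neighbor circuit of depth $d$. The final time is $t\ge1$. Neither $d$ nor $t$ is bounded above. We choose an accuracy parameter $\gamma>0$, smaller than a suitable constant, and set
\begin{align}
\ell&=\min\left\{L^{1/D},\left\lceil c_0\left[t+d+\ln(L/\gamma)\right]\right\rceil\right\},\label{eq:ell}\\
v&=\ell^D,\qquad b=\sqrt{Lv},\qquad \omega=\left(\frac{\gamma}{tL}\right)^3 .
\end{align}
The constant $c_0$ is fixed by the Lieb-Robinson bound in Appendix~\ref{app:local}, so $v\le L$ is the light-cone volume. In the theorems and their proofs, all constants depend only on $D$, $m$, and the local bounds and ranges above, including the depth of one step. The letter $c$ denotes such a constant and may change from line to line.

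A mesh $\M$ is a sequence $0=t_0<\dots<t_N=t$ with stepsizes $\dt_k=t_{k+1}-t_k\le1$. We write $\dt(s)$ for the size of the step containing $s$, and define
\begin{align}
h=\max_k\dt_k,\qquad \mu=\sum_k\dt_k^{m+1}=\int_0^t\dt(s)^m ds .
\end{align}
Let $V_\M$ be the time-ordered product of the steps $T_m(t_k,\dt_k)$. Our target is the global fidelity error
\begin{align}
\eta_F(\M)=\sqrt{1-|\braket{\psi_0|U^\dag(t,0)V_\M|\psi_0}|^2}.
\end{align}
It equals the trace distance between the exact and simulated final states. The error of any observable $O$ at time $t$ is therefore at most $2\eta_F\|O\|$.

We write $Q=1-\vac\bra{\bm0}$ and
\begin{align}
\Hs_s(X)=\Up^\dag U^\dag(s,0)\,X\,U(s,0)\Up ,
\end{align}
and introduce the instantaneous and accumulated error vectors
\begin{align}
e(s)=Q\Hs_s(E(s))\vac,\quad
\Phi(\M)=\int_0^t\dt(s)^m e(s)\,ds.
\end{align}
The norm $\|e(s)\|$ is the standard deviation of $E(s)$ in the evolved state, which is the coefficient of the one-step error studied in Ref.~\cite{IKF}. The global error also depends on the direction of $e(s)$.

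\begin{theorem}\label{thm:law}
Let $g(x)=\sqrt{1-e^{-x^2}}$. For every mesh,
\begin{align}
\eta_F(\M)&=g\bigl(\|\Phi(\M)\|\bigr)+O(R),\label{eq:law}\\
R&=\mu\left[b(h+v\mu)+\omega\right].\label{eq:R}
\end{align}
Moreover, $\|\Phi(\M)\|=O(b\mu)$ and $\eta_F(\M)=O(b\mu)$.
\end{theorem}

The proof is in Appendix~\ref{app:law}. The expansion parameters are $h$ and the error $v\mu$ accumulated in one light cone. The worst-case error $O(L\mu)$~\cite{Childs} need not be small.

The last bound improves $L\mu$ to $\sqrt{Lv}\,\mu$ for every shallow initial state. Reference~\cite{ZZC} exhibits product states whose one-step error in vector norm is proportional to $L$. There is no conflict, because the vector norm includes an unobservable global phase.

\subsection{Echo circuit and cluster counting}\label{sec:circuit}
Take a mesh $\M$, a refinement $\M'$ of it, and an integer $q\ge1$. One shot consists of preparing
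\begin{align}\label{eq:echo}
\Up^\dag\left(V_{\M'}^\dag V_\M\right)^q\Up\vac
\end{align}
and reading all qubits in the computational basis. Only the formula $T_m$ is used.

To process the bit string, we cut each axis into $\lfloor L^{1/D}/\ell\rfloor$ intervals of length between $\ell$ and $2\ell$. This gives $n\le L/v$ cells, each with at most $2^Dv$ qubits. Distances between cells are measured on this coarse grid, and we fix an arbitrary ordering of the cells. A cell is excited if any of its qubits reads $1$. We define the cluster count $Z$ as the number of excited cells that have no earlier excited cell within distance $2$.

\begin{theorem}\label{thm:count}
Let $\chi=\|\Phi(\M)-\Phi(\M')\|$, and let $\mu$ and $R$ refer to $\M$. Suppose that $\kappa=qv\mu$ is smaller than a suitable constant. Then
\begin{align}
\sqrt{\mathbb{E}Z}/q&=\chi+O(\kappa\chi+R),\label{eq:mean}\\
\sqrt{\mathrm{Var}\,Z}/q&=O(\chi+R).\label{eq:var}
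\end{align}
The average $\bar Z$ of $\Ns\ge1$ shots satisfies, with probability at least $1-\pf$,
\begin{align}\label{eq:estimate}
\frac{\sqrt{\bar Z}}{q}=\chi+O\left(\kappa\chi+R+\frac{1}{q\sqrt{\Ns\pf}}\right).
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:count}. The echo has to be weak within a light cone, but it may excite many cells in total. The estimator thus works even when the all-zero string is almost never seen. Also, amplification causes only the relative error $\kappa\chi$, even if interference makes $\chi$ much smaller than $b\mu$. This is what leads to the optimal number of shots.

\subsection{Number of shots}\label{sec:shots}
For a uniform mesh, $\|\Phi\|=\alpha t\,\dt^m$, where
\begin{align}
\alpha=\left\|\frac1t\int_0^te(s)\,ds\right\|
\end{align}
is the standard deviation of the time-averaged error operator. To measure $\alpha$, we choose a resolution $\alpha_0$ with $1\le\alpha_0\le b$ and put
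\begin{align}\label{eq:xi}
\xi=\gamma\alpha_0/b\le\gamma .
\end{align}
The natural choice for the fluctuation of an extensive operator is $\alpha_0=\sqrt L$, which gives $\xi=\gamma/\sqrt v$. Equation~\eqref{eq:R} shows that
\begin{align}\label{eq:Rsmall}
R\le3\gamma\alpha_0\mu\quad\text{whenever}\quad h\le\xi,\ v\mu\le\xi .
\end{align}

Let $\M$ be the uniform mesh with
\begin{align}
N_0=\left\lceil t\max\left\{\xi^{-1},(vt/\xi)^{1/m}\right\}\right\rceil
\end{align}
steps, which meets both conditions in Eq.~\eqref{eq:Rsmall}. Let $\M'$ halve every step, take $q=\lfloor\gamma/(v\mu)\rfloor\ge1$, and define
\begin{align}
\hat\alpha=\frac{\sqrt{\bar Z}}{(1-2^{-m})q\mu}.
\end{align}

\begin{corollary}\label{cor:uniform}
With
\begin{align}\label{eq:shots}
\Ns=\left\lceil\frac{v^2}{\gamma^4\pf\,\alpha_0^2}\right\rceil
\end{align}
shots, $|\hat\alpha-\alpha|=O(\gamma(\alpha+\alpha_0))$ with probability at least $1-\pf$. In that event, every uniform mesh with $N\ge N_0$ obeys
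\begin{align}
\eta_F=g(\hat\alpha t\,\dt^m)+O\left(\gamma(\alpha+\alpha_0)t\,\dt^m\right).
\end{align}
\end{corollary}

\begin{proof}
We have $\chi=(1-2^{-m})\mu\alpha$ and $\gamma/2\le\kappa\le\gamma$. After division by $\mu$, the three error terms in Eq.~\eqref{eq:estimate} are at most $\gamma\alpha$, $3\gamma\alpha_0$, and $2v/(\gamma\sqrt{\Ns\pf})\le2\gamma\alpha_0$. The second claim follows from Eqs.~\eqref{eq:law} and \eqref{eq:Rsmall}, because $g$ is 1-Lipschitz [Eq.~\eqref{eq:gprime}].
\end{proof}

For $\alpha_0=\sqrt L$ and fixed $\gamma$ and $\pf$, Eq.~\eqref{eq:shots} gives $O(1+v^2/L)$ shots. One shot is enough if $v\le\gamma^2\sqrt{\pf L}$, which allows $t$ and $d$ up to order $L^{1/(2D)}$. For arbitrary $t$ and $d$, $O(L)$ shots are enough. Each shot contains $3qN_0$ Trotter steps. This number is polynomial in $v$, $t$, and $1/\xi$, and does not depend on the stepsize whose error is being predicted.

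The dependence on $v$ and $\alpha_0$ cannot be improved. We show this for
\begin{align}\label{eq:model}
\begin{split}
&H=A+B,\quad A=\sum_j\sigma^x_j,\quad B=\sum_j\sigma_j^z,\\
&T_2(\tau)=e^{-iA\tau/2}e^{-iB\tau}e^{-iA\tau/2}.
\end{split}
\end{align}

\begin{theorem}\label{thm:lower}
In the model~\eqref{eq:model}, let $d\ge t+\ln(L/\gamma)$ and $\alpha_0\le cv$ for a small enough constant $c$. Consider a protocol that accesses $\Up$ or its inverse as a black box, at most twice per shot, and keeps only classical information between shots. It may be adaptive and use arbitrary ancillas and other gates. If it distinguishes $\alpha=0$ from $\alpha\ge\alpha_0$ with probability at least $2/3$, it needs $\Omega(v^2/\alpha_0^2)$ shots.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. This class of protocols contains the circuit~\eqref{eq:echo}, the echo of Ref.~\cite{IKF}, and the randomized measurements of Ref.~\cite{ZZC}.

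\section{Precision-guaranteed Trotterization with nearly the fewest steps}\label{sec:algorithm}
We now allow the stepsize to vary. Given a tolerance $\epsilon$ for the final state, our benchmark is
\begin{align}\label{eq:Nopt}
N_\mathrm{opt}(\epsilon)=\min\left\{N:\ \max\{\eta_F(\M),\alpha_0\mu\}\le\epsilon\right\},
\end{align}
where the minimum is over all meshes. The term $\alpha_0\mu$ expresses the finite resolution: a mesh receives no credit for an error below this floor. The floor can be lowered to $\mu$, a factor of order $L$ below the worst-case bound, at a cost polynomial in $L$.

The optimization is tractable because $\Phi$ is linear in $\dt(s)^m$, while $N=\int_0^t ds/\dt(s)$ is convex in it. We divide $[0,t]$ into $J=\lceil t/\xi\rceil$ windows $I_a$ of length $\tw=t/J$, and define
\begin{align}
e_a=\frac{1}{\tw}\int_{I_a}e(s)\,ds,\qquad u_a=\int_{I_a}\dt(s)^mds .
\end{align}
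Then $\Phi$ is close to $\sum_au_ae_a$, whose squared norm is $u^T\Gamma u$ with $\Gamma_{aa'}=\mathrm{Re}\braket{e_a|e_{a'}}$. The off-diagonal entries of $\Gamma$ describe the interference between errors made at different times.

We measure $\Gamma$ by halving the steps in only one or two windows. Theorem~\ref{thm:count} then gives $\|e_a\|$ or $\|e_a+e_{a'}\|$, and
\begin{align}\label{eq:polar}
2\Gamma_{aa'}=\|e_a+e_{a'}\|^2-\|e_a\|^2-\|e_{a'}\|^2 .
\end{align}
With a positive semidefinite estimate $\hat\Gamma$, we solve the convex program
\begin{align}\label{eq:program}
\begin{split}
&\text{minimize}\quad \nu(u)=\sum_a\tw(\tw/u_a)^{1/m}\quad(u_a>0)\\
&\text{subject to}\quad \sqrt{u^T\hat\Gamma u}\le g^{-1}(\epsilon),\quad \alpha_0\sum_au_a\le\epsilon .
\end{split}
\end{align}
As in Ref.~\cite{IKF}, the resulting stepsizes are multiplied by a safety constant $C<1$. Algorithm~\ref{alg:main} gives the full procedure. Its first branch handles tolerances so loose that the bound $\eta_F=O(b\mu)$ already requires few steps.

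\begin{algorithm}
\caption{Trotterization with global error control}\label{alg:main}
\flushleft{
\textbf{Input:} $T_m$, $\Up$, $t$, accuracy $\gamma$, resolution $\alpha_0$, failure probability $\pf$, tolerance $\epsilon$, and safety constant $C$.\\[1mm]
\textbf{Output:} A mesh on $[0,t]$.
}
\begin{algorithmic}[1]
\State $\M_1\gets$ the coarsest uniform mesh that refines the windows and has $h_1\le\xi^2/J$ and $v\mu_1\le\xi^2/J$
\State $\Ns_1\gets\lceil J^4/(\pf b^2\xi^4\mu_1^2)\rceil$
\For{$1\le a\le a'\le J$}
\State $\M'\gets\M_1$ with the steps in $I_a\cup I_{a'}$ halved
\State Take $\Ns_1$ shots of Eq.~\eqref{eq:echo} with $\M=\M_1$ and $q=1$
\State Record $J\sqrt{\bar Z}/[(1-2^{-m})\mu_1]$ as the estimate of $\|e_a+e_{a'}\|$ if $a<a'$, or of $\|e_a\|$ if $a=a'$
\EndFor
\State Estimate $\Gamma$ from $\Gamma_{aa}=\|e_a\|^2$ and Eq.~\eqref{eq:polar}
\State $\hat\Gamma\gets$ a positive semidefinite matrix nearest to this estimate in the entrywise maximum norm
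\If{$\epsilon/\alpha_0>\min\{\tw^{m+1}\xi^m,\xi/v\}$}
\State \Return the coarsest uniform mesh for which the bound $O(b\mu)$ of Theorem~\ref{thm:law} is at most $\epsilon$
\EndIf
\State $u^*\gets$ the solution of Eq.~\eqref{eq:program}
\State \Return the mesh with $N_a=\lceil C^{-1}\tw(\tw/u_a^*)^{1/m}\rceil$ equal steps in each $I_a$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:opt}
There are a constant $c_1$ and a polynomial $P=\mathrm{poly}(v,t,1/\xi)$ with the following property. Algorithm~\ref{alg:main} with $C=1-c_1\gamma$ takes at most $J^2\lceil P/(\pf L)\rceil$ shots, each with at most $P$ Trotter steps. These measurements do not depend on $\epsilon$. With probability at least $1-\pf$, simultaneously for all $0<\epsilon\le1/2$, the returned mesh satisfies
\begin{align}
\eta_F\le\epsilon,\qquad N\le\max\left\{[1+O(\gamma)]N_\mathrm{opt}(\epsilon),\,P\right\}.
\end{align}
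\end{theorem}

The proof is in Appendix~\ref{app:opt}. No terms are neglected in the inequality $\eta_F\le\epsilon$.

To see the overhead, take $\alpha_0=\sqrt L$, fix $\gamma$ and $\pf$, and let $t$ and $d$ be at most $L^{o(1)}$. All the measurements together then contain $L^{o(1)}$ Trotter steps. On the other hand, $\mu\ge t^{m+1}/N^m$ implies $N_\mathrm{opt}\ge t(\sqrt L\,t/\epsilon)^{1/m}$. The measurements thus cost a vanishing fraction of a single simulation run as $L\to\infty$. For arbitrary fixed $L$, $t$, and $d$, the same holds for the number of Trotter steps as $\epsilon\to0$.

\section{Comparison with stepwise error control}\label{sec:compare}
Two solvable examples show what one-step measurements miss. Both use the Hamiltonian in Eq.~\eqref{eq:model}, with $L$ and $t$ held fixed as the stepsizes tend to zero.

First, stepwise control can use too many steps. Take $T_1(\tau)=e^{-iA\tau}e^{-iB\tau}$, for which $E=-\sum_j\sigma^y_j$, and polarize all spins along $(1,0,1)/\sqrt2$. Then $e(s)=e^{-2\sqrt2is}e(0)$ and $\|e(0)\|=\sqrt L$. The one-step errors add up to $[1+o(1)]\sqrt L\mu$, where $\mu\ge t^2/N$. Keeping this sum below $\epsilon$ therefore requires $[1-o(1)]\sqrt L\,t^2/\epsilon$ steps, however they are distributed. In contrast, $\|\int_0^te(s)ds\|\le\sqrt{L/2}$, an instance of the interference found in Refs.~\cite{Tran,Layden}. For $t\le\sqrt L$ and $\alpha_0=\sqrt L/t$, a uniform mesh shows that $N_\mathrm{opt}\le\lceil\sqrt L\,t/\epsilon\rceil$ for small $\epsilon$. Algorithm~\ref{alg:main} detects this cancellation from its data and saves a factor of at least $[1-O(\gamma)]t$.

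Second, stepwise control of one observable can use too few steps. For one qubit, the second-order step in Eq.~\eqref{eq:model} is
\begin{align}
T_2(\tau)=\cos^2\tau-i\sin\tau\cos\tau\,\sigma^x-i\sin\tau\,\sigma^z .
\end{align}
Comparison with $e^{-iH\tau}$ gives
\begin{align}\label{eq:E1}
E=\sigma^z/6-\sigma^x/3 .
\end{align}
Choose the observable $O=E$. Its one-step error is $i\dt^3\braket{[E,O]}+O(\dt^4)=O(\dt^4)$, so these errors sum to $O(\dt^3)$ on a uniform mesh. Now let $t$ be a multiple of the precession period $\pi/\sqrt2$. The time average of $E$ is then $-H/12$, and the final error is
\begin{align}
-\frac{it\,\dt^2}{12}\braket{[H,O]}+O(\dt^3)=-\frac{t\,\dt^2}{12}\braket{\sigma^y}+O(\dt^3),
\end{align}
with expectation values in the initial state. For a spin along $y$, this exceeds the sum of one-step errors by an unbounded factor. The linear propagation estimate for observables in Ref.~\cite{IKF}, which drops subleading terms at each step, is thus not a bound at fixed $t$. Theorem~\ref{thm:opt} bounds the error of every observable by $2\epsilon\|O\|$.

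\section{Conclusions and Discussions}
We have shown that the global fidelity error of a lattice Trotter simulation can be measured by counting clusters after an echo. At resolution $\sqrt L$, the optimal number of shots is $\Theta(1+v^2/L)$, independent of the tolerance. Echoes localized in time also reveal the interference between steps. They lead to a mesh with a rigorous guarantee on the final state and nearly the fewest steps at the chosen resolution.

The results have several limitations. Gates and readout are assumed noiseless, and hardware errors would contribute to the cluster count. The constants have not been optimized, and we have not tested the method numerically, so we do not know the system size at which one shot suffices in practice. Theorem~\ref{thm:lower} concerns shots, not gates. When the light cone covers the lattice, our echo has depth polynomial in $L$ and can be much deeper than the circuits in Refs.~\cite{IKF,ZZC}. Finally, Theorem~\ref{thm:opt} optimizes the use of a given product formula. It makes no comparison with methods that extrapolate or compensate for the error~\cite{Watson,Wang}.

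\appendix

\section{Locality of the error generator}\label{app:local}
\subsection{Exact equation for the error}
The defect of one step is
\begin{align}
\Delta(s,\tau)=i[\partial_\tau T_m(s,\tau)]T_m^\dag(s,\tau)-H(s+\tau).
\end{align}
By the product rule, each gate contributes a Hermitian term conjugated by a bounded number of layers. Hence $\Delta=\sum_j\Delta_j$, where $\Delta_j$ acts within a fixed distance of $j$ and has bounded derivatives up to order $m+1$.

If $X(\tau)$ denotes the left-hand side of Eq.~\eqref{eq:order}, then $i(\partial_\tau X)X^\dag=U^\dag(s+\tau,s)\Delta\,U(s+\tau,s)$. Thus the Taylor coefficients of $\Delta$ in $\tau$ vanish below degree $m$, and the coefficient of degree $m$ is $(m+1)E(s)$. We may therefore subtract from each $\Delta_j$ its Taylor polynomial of degree $m-1$ without changing the sum. After this subtraction, uniformly in $L$,
\begin{align}\label{eq:Dj}
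\Delta_j(s,\tau)=(m+1)\tau^mE_j(s)+O(\tau^{m+1}).
\end{align}
Here $E=\sum_jE_j$, and $E_j$ and $\partial_sE_j$ are local and bounded.

For $t_k\le s\le t_{k+1}$, define $V(s)=T_m(t_k,s-t_k)V(t_k)$, with $V(0)=1$. The unitary $W(s)=\Up^\dag U^\dag(s,0)V(s)\Up$ obeys
\begin{align}\label{eq:W}
i\partial_sW=G(s)W,\quad G(s)=\Hs_s\bigl(\Delta(t_k,s-t_k)\bigr),
\end{align}
and $\eta_F=\|QW(t)\vac\|$.

\subsection{Truncation to cells}
We use the Lieb-Robinson bound for bounded finite-range interactions, which also holds with time dependence~\cite{LR,BHV,NSY}. Together with the strict light cone of $\Up$, it states the following. If $X$ acts within a fixed distance of $j$, and $Y$ acts outside the ball of radius $\ell$ around $j$, then for $0\le s\le t$,
\begin{align}
\|[\Hs_s(X),Y]\|\le c\,e^{c(t+d)-\ell}\|X\|\|Y\| .
\end{align}
Let $\mathcal P_j$ average over conjugation by Haar-random unitaries outside the ball. It preserves Hermiticity, does not increase the norm, and produces an operator supported in the ball. For large enough $c_0$ in Eq.~\eqref{eq:ell},
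\begin{align}\label{eq:trunc}
\|\Hs_s(X)-\mathcal P_j\Hs_s(X)\|\le\omega L^{-2}\|X\| .
\end{align}
If $\ell=L^{1/D}$, the ball is the whole lattice and the left-hand side is zero.

For each cell $x$, put
\begin{align}
G_x(s)=\sum_{j\in x}\mathcal P_j\Hs_s\bigl(\Delta_j(t_k,s-t_k)\bigr).
\end{align}
This Hermitian operator acts on the cells within distance $1$ of $x$. By Eq.~\eqref{eq:Dj},
\begin{align}\label{eq:beta}
\|G_x(s)\|\le f(s),\qquad \beta\equiv\int f(s)\,ds=O(v\mu),
\end{align}
with $f(s)=cv\,\dt(s)^m$. Let $\tilde W$ be the unitary generated by $\tilde G=\sum_xG_x$ over $[0,t]$. Duhamel's formula and Eq.~\eqref{eq:trunc} give
\begin{align}\label{eq:WW}
\|W(t)-\tilde W\|\le\int_0^t\|G-\tilde G\|\,ds=O(\omega\mu/L).
\end{align}

\subsection{First-order error vector}
Suppose that operators $Y_x$ act within cell distance $r$ of $x$. Since $\vac$ is a product state, $QY_x\vac$ and $QY_y\vac$ are orthogonal when $x$ and $y$ are more than $2r$ apart. Bounding the remaining inner products by the Cauchy-Schwarz inequality gives
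\begin{align}\label{eq:orth}
\Bigl\|Q\sum_xY_x\vac\Bigr\|^2\le(4r+1)^D\sum_x\|Y_x\vac\|^2 .
\end{align}
For a sum $X=\sum_jX_j$ of fixed-range terms, Eqs.~\eqref{eq:trunc} and \eqref{eq:orth} and $\sqrt n\,v\le b$ then imply
\begin{align}\label{eq:sqrtL}
\|Q\Hs_s(X)\vac\|=O\bigl(b\max_j\|X_j\|\bigr).
\end{align}
Applying this to $E$ and to $\partial_sE+i[H,E]$, we obtain
\begin{align}\label{eq:lip}
\|e(s)\|=O(b),\qquad\|\partial_se(s)\|=O(b).
\end{align}

By Eqs.~\eqref{eq:Dj} and \eqref{eq:sqrtL}, within step $k$ we have
\begin{align}
QG(t_k+\tau)\vac=(m+1)\tau^me(t_k+\tau)+O(b\tau^{m+1}).
\end{align}
By Eq.~\eqref{eq:lip}, the integral of this expression over the step is $\dt_k^{m+1}e(t_k)+O(b\,\dt_k^{m+2})$. The same is true of the integral of $\dt_k^me(s)$. We define $K_x=\int G_x(s)ds$ and $K=\sum_xK_x$. Summing over steps and using Eq.~\eqref{eq:WW} gives
\begin{align}\label{eq:phi}
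\phi\equiv QK\vac=\Phi(\M)+O(R).
\end{align}
We also note that
\begin{align}\label{eq:r0}
r_0\equiv\sqrt n\,\beta^2=O(bv\mu^2)=O(R).
\end{align}

\section{Derivation of the fidelity formula}\label{app:law}
We prove Theorem~\ref{thm:law} using two elementary facts. First, for nonnegative numbers,
\begin{align}\label{eq:root}
|x^2-y^2|\le r_1y+r_2^2\quad\Longrightarrow\quad|x-y|\le r_1+r_2 ,
\end{align}
because $x+y\ge\max\{y,|x-y|\}$. Second, $g'(x)=xe^{-x^2}/g(x)$ and $xe^{-x^2/2}\le g(x)\le x$, so
\begin{align}\label{eq:gprime}
1-g(x)^2\le g'(x)\le1 .
\end{align}

For complex $z$, consider the time-ordered amplitude
\begin{align}
\Xi(z)=\bra{\bm0}\mathcal T\exp\left[-iz\int_0^t\tilde G(s)\,ds\right]\vac .
\end{align}
Expand its Dyson series in the $G_x$, and let $w_S(z)$ be the sum of the terms whose set of cell labels is exactly $S$. Then $\Xi=\sum_Sw_S$, and Eq.~\eqref{eq:beta} gives
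\begin{align}\label{eq:weights}
|w_S(z)|\le(e^{|z|\beta}-1)^{|S|}.
\end{align}
Call two cells adjacent if their distance is at most $2$. The amplitude generated by $\sum_{x\in S}G_x$ equals $\sum_{S'\subseteq S}w_{S'}$. It factorizes over the connected components of $S$, since different components act on disjoint qubits of a product state. By inclusion-exclusion, $w_S$ factorizes in the same way. Thus $\Xi$ is a polymer partition function. The polymers are connected sets of cells, and two polymers are incompatible if their union is connected.

We apply the Koteck\'y-Preiss theorem~\cite{KP} in the following form. Suppose that every polymer $S$ satisfies
\begin{align}\label{eq:KP}
\sum_{S'\text{ incompatible with }S}|w_{S'}|e^{|S'|}\le|S| .
\end{align}
Then $\Xi\ne0$, and $\ln\Xi$ is a sum over clusters of polymers, in which those incompatible with $S$ have total absolute weight at most $|S|$.

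At most $(5^De)^k$ connected sets of size $k$ contain a given cell. Hence Eq.~\eqref{eq:weights} implies Eq.~\eqref{eq:KP} for $|z|\beta\le\rho$, where $\rho>0$ depends only on $D$. Every cluster is incompatible with some single cell. On this disk, the analytic branch with $\ln\Xi(0)=0$ therefore obeys $|\ln\Xi(z)|\le n$.

We may assume $\beta\le\rho/2$. Otherwise $R\ge(v\mu)^2$ is bounded below by a constant, and Eq.~\eqref{eq:law} is trivial. Define the analytic function
\begin{align}
F(z)=-\ln\Xi(z)-\overline{\ln\Xi(\bar z)} .
\end{align}
It is bounded by $2n$ on the disk. For real $z$, unitarity gives $F(z)=-\ln|\Xi(z)|^2\ge0$, and the expansion of $1-|\Xi(z)|^2$ starts with $\|\phi\|^2z^2$. Cauchy's estimates then yield, for $|z|\le\rho/(2\beta)$,
\begin{align}\label{eq:F}
F(z)=\|\phi\|^2z^2+F_3z^3+O(r_0^2|z|^4),
\end{align}
with $F_3$ real.

Positivity controls the cubic term. From $F(\pm z)\ge0$ we find
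\begin{align}
|F_3|\le\|\phi\|^2/z+c\,r_0^2z,\qquad0<z\le\rho/(2\beta).
\end{align}
Equation~\eqref{eq:orth} gives $\|\phi\|/r_0\le5^{D/2}/\beta$. We can thus take $z$ to be a small constant times $\|\phi\|/r_0$, or let $z\to0$ if $\phi=0$. This shows that $F_3=O(r_0\|\phi\|)$. Equations~\eqref{eq:F} and \eqref{eq:root} now give
\begin{align}
\sqrt{F(1)}=\|\phi\|+O(r_0).
\end{align}
Since $\|Q\tilde W\vac\|=g(\sqrt{F(1)})$, Eq.~\eqref{eq:law} follows from Eqs.~\eqref{eq:WW}, \eqref{eq:phi}, \eqref{eq:r0}, and \eqref{eq:gprime}.

Finally, $\|\Phi\|=O(b\mu)$ by Eq.~\eqref{eq:lip}. If $b\mu\le1$, then $v\mu\le1$ and $R=O(b\mu)$, so $\eta_F=O(b\mu)$. If $b\mu>1$, this follows from $\eta_F\le1$. \qed

\section{Statistics of the cluster count}\label{app:count}
\subsection{Reduction to a local generator}
We prove Theorem~\ref{thm:count}. The state~\eqref{eq:echo} is $[W'(t)^\dag W(t)]^q\vac$, where a prime refers to $\M'$. Replacing both unitaries by their truncations changes this state by $O(q\omega\mu/L)$. For a normalized state $\Psi$, we have $\sqrt{\mathbb EZ}=\|Z^{1/2}\Psi\|$ and $\sqrt{\mathrm{Var}\,Z}=\min_{0\le y\le L}\|(Z-y)\Psi\|$. Since $0\le Z\le L$, each changes by $O(q\omega\mu)=O(qR)$. It is therefore enough to study $\mathcal W=\tilde W'^\dag\tilde W$.

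This unitary is generated by $\tilde G(s)$ on $[0,t]$, followed by $-\tilde G'(2t-s)$ on $[t,2t]$. In this appendix, $\tilde G$, $G_x$, $f$, $\beta$, $K_x$, $K$, $\phi$, and $r_0$ refer to this combined period. Equations~\eqref{eq:beta} and \eqref{eq:r0} remain valid, and Eq.~\eqref{eq:phi} gives
\begin{align}\label{eq:phichi}
\|\phi\|=\chi+O(R).
\end{align}

Write $Z=\sum_x\Pi_x$, where the diagonal projector $\Pi_x$ indicates that cell $x$ is counted. It acts within distance $2$ of $x$ and annihilates $\vac$. In each basis state occurring in $\phi=\sum_yQK_y\vac$, the excited cells form a nonempty set of diameter at most $2$. Exactly one of them is counted. The vectors $\phi_x=\Pi_x\phi$ therefore satisfy
\begin{align}\label{eq:split}
\sum_x\phi_x=\phi,\qquad\sum_x\|\phi_x\|^2=\|\phi\|^2 .
\end{align}
Only cells $y$ within distance $1$ of $x$ contribute to $\phi_x$. Hence $\|\phi_x\|\le3^D\beta$, and the excitations of $\phi_x$ lie within distance $2$ of $x$.

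\subsection{Redistribution of the generator}
The vectors $QK_x\vac$ may largely cancel in their sum. We remove these cancellations using creation operators of the kind employed in Ref.~\cite{BDL}. Any vector $\psi$ orthogonal to $\vac$ decomposes uniquely as $\psi=\sum_{S\ne\emptyset}\ket{\psi_S}\otimes\vac_{S^c}$, where every cell of $S$ is excited in $\ket{\psi_S}$. Define
\begin{align}
\Lambda[\psi]=\sum_{S\neq\emptyset}\ket{\psi_S}\bra{\bm0}_S\otimes 1_{S^c}.
\end{align}
This map is linear, and $\Lambda[\psi]\vac=\psi$. If the excitations of $\psi$ are confined to $k$ given cells, then $\Lambda[\psi]$ acts on those cells and has norm at most $2^k\|\psi\|$. Now set
\begin{align}
\hat K_x=K_x-\bra{\bm0}K_x\vac-\Lambda[QK_x\vac]+\Lambda[\phi_x].
\end{align}
These operators act within distance $2$ of $x$ and obey
\begin{align}\label{eq:Khat}
\|\hat K_x\|=O(\beta),\qquad\hat K_x\vac=\phi_x .
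\end{align}
By Eq.~\eqref{eq:split}, $\sum_x\hat K_x$ differs from $K$ by a scalar. The individual $\hat K_x$ need not be Hermitian.

\subsection{Expansion of the projectors}
Extend $\tilde G$ and $f$ periodically to $[0,2qt]$. The Dyson expansion gives $(\mathcal W^\dag)^q\Pi_x\mathcal W^q=\sum_{k\ge0}Y_x^{(k)}$, where $Y_x^{(0)}=\Pi_x$ and
\begin{align}\label{eq:Y}
Y_x^{(k)}=i^k\!\!\int\limits_{s_1>\dots>s_k}\!\!d^ks\,[\tilde G(s_k),\dots[\tilde G(s_1),\Pi_x]\dots].
\end{align}
The operator $Y_x^{(k)}$ acts within distance $2k+2$ of $x$. We will bound
\begin{align}
\mathcal Y_k=\Bigl(\sum_x\|Y_x^{(k)}\vac\|^2\Bigr)^{1/2}.
\end{align}
Clearly $\mathcal Y_0=0$. Also $Y_x^{(1)}\vac=iq[K,\Pi_x]\vac=-iq\phi_x$, so $\mathcal Y_1=q\|\phi\|$.

For $k\ge2$, we use the following count. In a nested commutator of $\Pi_x$ with terms $G_y$ or $\hat K_y$, the $l$th term must overlap a set of at most $5^Dl$ cells. There are at most $25^Dl$ choices for it. Hence at most $c^kk!$ sequences of labels contribute, and all their labels lie within distance $4k$ of $x$. We split the integration domain in Eq.~\eqref{eq:Y} into two parts.

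In the first part, all $k$ times lie in different periods. Its contribution is exactly
\begin{align}
i^k\binom qk[K,\dots[K,\Pi_x]\dots].
\end{align}
Replace $K$ by $\sum_y\hat K_y$ and expand each nested commutator into $2^k$ products. When a product acts on $\vac$, its rightmost factor is either $\Pi_x$, which gives zero, or some $\hat K_y$, which gives $\phi_y$. By Eq.~\eqref{eq:Khat} and $\binom qk\le q^k/k!$, the resulting vector has norm at most
\begin{align}\label{eq:part1}
c^k(q\beta)^{k-1}q\max_{y:\,\mathrm{dist}(x,y)\le4k}\|\phi_y\| .
\end{align}
The squares of these maxima, summed over $x$, are at most $(8k+1)^D\|\phi\|^2$.

In the second part, at least two times share a period. A union bound over pairs shows that the integral of $\prod_lf(s_l)$ over this ordered domain is at most $\binom k2q^{k-1}\beta^k/k!$. Its contribution to $Y_x^{(k)}$ therefore has norm at most
\begin{align}\label{eq:part2}
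c^k(q\beta)^{k-2}q\beta^2 .
\end{align}
Combining Eqs.~\eqref{eq:part1} and \eqref{eq:part2}, and absorbing powers of $k$ into $c^k$, we get
\begin{align}\label{eq:Yk}
\mathcal Y_k\le c^k(q\beta)^{k-2}\,q\left(q\beta\|\phi\|+r_0\right),\qquad k\ge2 .
\end{align}
Since $q\beta=O(\kappa)$, these bounds decay geometrically for small $\kappa$.

\subsection{Mean, variance, and sampling error}
Because the $\Pi_x$ are projectors, $\mathbb EZ=\sum_x\|\sum_kY_x^{(k)}\vac\|^2$. The triangle inequality in the direct sum over $x$ gives
\begin{align}
\left|\sqrt{\mathbb EZ}-q\|\phi\|\right|\le\sum_{k\ge2}\mathcal Y_k=O\bigl(q(\kappa\|\phi\|+r_0)\bigr).
\end{align}
For the variance, we apply Eq.~\eqref{eq:orth} at each order:
\begin{align}
\sqrt{\mathrm{Var}\,Z}&=\Bigl\|Q\sum_{k,x}Y_x^{(k)}\vac\Bigr\|\le\sum_{k\ge1}(8k+9)^{D/2}\mathcal Y_k\notag\\
&=O\bigl(q(\|\phi\|+r_0)\bigr).
\end{align}
With Eqs.~\eqref{eq:r0} and \eqref{eq:phichi}, these are Eqs.~\eqref{eq:mean} and \eqref{eq:var}.

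Return to the untruncated circuit, and put $y=\sqrt{\mathbb EZ}/q$ and $r=1/(q\sqrt{\Ns\pf})$. For small $\kappa$, Eq.~\eqref{eq:mean} implies $\chi=O(y+R)$. Chebyshev's inequality and Eq.~\eqref{eq:var} give, with probability at least $1-\pf$,
\begin{align}
\left|\bar Z/q^2-y^2\right|=O\bigl(r(y+R)\bigr).
\end{align}
By Eq.~\eqref{eq:root}, $|\sqrt{\bar Z}/q-y|=O(r+\sqrt{rR})=O(r+R)$. Together with Eq.~\eqref{eq:mean}, this proves Eq.~\eqref{eq:estimate}. \qed

\section{Lower bound on the number of shots}\label{app:lower}
We prove Theorem~\ref{thm:lower}. In the model~\eqref{eq:model}, the time-averaged error operator is $\sum_j\bar E_j$, where $\bar E$ is the Heisenberg-picture average of Eq.~\eqref{eq:E1}. The component of Eq.~\eqref{eq:E1} along $(\sigma^x+\sigma^z)/\sqrt2$ is conserved and equals $-1/(6\sqrt2)$. Thus $\bar E$ has eigenvalues $\pm\lambda$ with $\lambda\ge1/(6\sqrt2)$. Call its eigenvectors $\ket\pm$, and consider
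\begin{align}
\left(\cos\theta\ket+^{\otimes L_1}+\sin\theta\ket-^{\otimes L_1}\right)\otimes\ket+^{\otimes(L-L_1)} .
\end{align}
This state is prepared by a circuit $U_\theta$ consisting of $e^{-i\theta\sigma^y}$ on one qubit, CNOT gates that copy its bit to a cube of $L_1$ sites, and one layer of basis changes. A cube of side $k$ requires depth at most $D(k-1)+2$. The assumption on $d$ therefore allows $L_1=\Omega(v)$.

For this state, $\alpha=\lambda L_1\sin2\theta$. Thus $U_0$ gives $\alpha=0$, while $\alpha=\alpha_0$ for some $\theta=O(\alpha_0/v)$ with $\theta\le1/2$. Also $\|U_\theta-U_0\|\le\theta$.

We use the standard hybrid argument~\cite{BBBV}. Fix the earlier outcomes and purify the next shot. Since it makes at most two calls, its final states for $U_0$ and $U_\theta$ differ by at most $2\theta$ in norm. Their outcome distributions $p$ and $p'$ thus have overlap $\sum_i\sqrt{p_ip_i'}\ge1-2\theta^2$. By induction over shots, the distributions of the full record have overlap $\mathcal B\ge(1-2\theta^2)^{\Ns}\ge1-2\Ns\theta^2$. Their total variation distance is at most $\sqrt{2(1-\mathcal B)}\le2\theta\sqrt{\Ns}$. Success with probability $2/3$ requires this distance to be at least $1/3$. Hence $\Ns\ge1/(36\theta^2)=\Omega(v^2/\alpha_0^2)$. \qed

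\section{Accuracy and optimality of the mesh}\label{app:opt}
\subsection{Accuracy of the measured matrix}
We prove Theorem~\ref{thm:opt}. Put $\xi_1=\xi^2/J$. Since $J\le2t/\xi$, $\alpha_0\ge1$, and $b\le L$, we have $b\xi_1\ge\gamma^3/(2tL^2)\ge\omega/2$. In every echo of Algorithm~\ref{alg:main}, therefore, $\kappa\le\xi_1$ and $R=O(b\xi_1\mu_1)$. The quantity measured is
\begin{align}
\chi=(1-2^{-m})\frac{\mu_1}{J}\|e_a+e_{a'}\|=O(b\mu_1),
\end{align}
with $\|e_a\|$ in place of $\|e_a+e_{a'}\|$ when $a=a'$.

Apply Theorem~\ref{thm:count} with failure probability $\pf/J^2$ for each pair. The choice of $\Ns_1$ makes the statistical term at most $b\xi_1\mu_1$. With probability at least $1-\pf$, all the norms are then estimated to within $O(Jb\xi_1)=O(b\xi^2)$. We condition on this event, which does not involve $\epsilon$.

The norms are $O(b)$, so each entry of $\Gamma$ is estimated to within $O(b^2\xi^2)=O(\gamma^2\alpha_0^2)$. Passing to $\hat\Gamma$ at most doubles this error, because $\Gamma$ is itself positive semidefinite. Define the seminorm $|u|_{\hat\Gamma}=(u^T\hat\Gamma u)^{1/2}$. For every real vector $u$,
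\begin{align}\label{eq:seminorm}
|u|_{\hat\Gamma}=\Bigl\|\sum_au_ae_a\Bigr\|+O\Bigl(\gamma\alpha_0\sum_a|u_a|\Bigr).
\end{align}
In particular, $|u|_{\hat\Gamma}=O(b\sum_a|u_a|)$.

For any mesh, $\sum_au_a=\mu$. Equation~\eqref{eq:lip} and $\tw\le\xi$ give $\Phi=\sum_au_ae_a+O(b\xi\mu)$. Combining this with Eqs.~\eqref{eq:law}, \eqref{eq:Rsmall}, and \eqref{eq:seminorm}, we obtain
\begin{align}\label{eq:predict}
\eta_F(\M)=g\bigl(|u|_{\hat\Gamma}\bigr)+O(\gamma\alpha_0\mu)
\end{align}
for all meshes with $h\le\xi$ and $v\mu\le\xi$. These meshes need not be aligned with the windows.

The number of steps in $\M_1$ is at most $J+t\max\{\xi_1^{-1},(vt/\xi_1)^{1/m}\}$. Both this number and $1/\mu_1$ are bounded by $\mathrm{poly}(v,t,1/\xi)$. Since $b^2\ge L$, the stated measurement cost follows.

\subsection{Precision guarantee}
If the algorithm takes its first branch, $\eta_F\le\epsilon$ by Theorem~\ref{thm:law}. The number of steps is then $O(t(bt/\epsilon)^{1/m})$. This is $\mathrm{poly}(v,t,1/\xi)$ by the branch condition, $\tw\ge\xi/2$, and $b\le\alpha_0/\xi$. From now on we assume
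\begin{align}\label{eq:regime}
\epsilon/\alpha_0\le\min\{\tw^{m+1}\xi^m,\xi/v\}.
\end{align}
Every mesh with $\alpha_0\mu\le\epsilon$ then has $v\mu\le\xi$ and $h\le\mu^{1/(m+1)}\le\xi$. For all such meshes, Eq.~\eqref{eq:predict} holds with error $O(\gamma\epsilon)$.

The program~\eqref{eq:program} has a minimizer, since its feasible set is nonempty and bounded and $\nu$ diverges when any $u_a\to0$. From $u_a^*\le\epsilon/\alpha_0$ and Eq.~\eqref{eq:regime}, we get $N_a\ge1/\xi$. The returned mesh has $u_a=\tw^{m+1}/N_a^m$, and so
\begin{align}
(1-m\xi)C^mu_a^*\le u_a\le C^mu_a^* .
\end{align}
It therefore satisfies $\alpha_0\mu\le\epsilon$. The triangle inequality and $b\xi=\gamma\alpha_0$ also give
\begin{align}
|u|_{\hat\Gamma}\le C^mg^{-1}(\epsilon)+O(\gamma\epsilon).
\end{align}
For $\epsilon\le1/2$, Eq.~\eqref{eq:gprime} shows that $g'\ge3/4$ on $[0,g^{-1}(\epsilon)]$. Using $g^{-1}(\epsilon)\ge\epsilon$ and $1-C^m\ge c_1\gamma$, we find from Eq.~\eqref{eq:predict} that
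\begin{align}
\eta_F\le\epsilon-\tfrac34c_1\gamma\epsilon+O(\gamma\epsilon).
\end{align}
The last constant is independent of $c_1$. We choose $c_1$ large enough that $\eta_F\le\epsilon$, and require $\gamma\le1/(2c_1)$.

\subsection{Number of steps}
Let $\M$ attain $N_\mathrm{opt}(\epsilon)$, and let $u$ now denote its vector of weights. Equation~\eqref{eq:predict} gives $g(|u|_{\hat\Gamma})\le[1+O(\gamma)]\epsilon$. By Eq.~\eqref{eq:gprime}, this implies $|u|_{\hat\Gamma}\le[1+O(\gamma)]g^{-1}(\epsilon)$. Hence $u/(1+c\gamma)$ is feasible in Eq.~\eqref{eq:program} for a constant $c$, and $\nu(u^*)\le[1+O(\gamma)]\nu(u)$.

Jensen's inequality for the convex function $y^{-1/m}$ gives
\begin{align}
N_\mathrm{opt}=\sum_a\int_{I_a}\frac{ds}{\dt(s)}\ge\sum_a\tw\left(\frac{u_a}{\tw}\right)^{-1/m}=\nu(u).
\end{align}
Finally, $N_a\ge1/\xi$ bounds the effect of rounding:
\begin{align}
\sum_aN_a\le\frac{\nu(u^*)}{C(1-\xi)}\le[1+O(\gamma)]N_\mathrm{opt}(\epsilon).
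\end{align}
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Lloyd} S. Lloyd, Science \textbf{273}, 1073 (1996).
\bibitem{Suzuki} M. Suzuki, J. Math. Phys. \textbf{32}, 400 (1991).
\bibitem{Childs} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021).
\bibitem{Liu} Z. Liu, Z.-Y. Wei, M. Foss-Feig, A. V. Gorshkov, and A. M. Childs, Ordering-aware theory of Trotter error, arXiv:2610.03672.
\bibitem{ZhaoRandom} Q. Zhao, Y. Zhou, A. F. Shaw, T. Li, and A. M. Childs, Phys. Rev. Lett. \textbf{129}, 270502 (2022).
\bibitem{Maxwell} W. Maxwell \textit{et al.}, Practical estimation of Trotter error for Hamiltonian simulation, arXiv:2606.30738.
\bibitem{BPT} S. Bravyi, N. Parham, and M. Tran, Identity check problem for shallow quantum circuits, arXiv:2401.16525.
\bibitem{IKF} T. N. Ikeda, H. Kono, and K. Fujii, Phys. Rev. Research \textbf{6}, 033285 (2024), arXiv:2307.05406.
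\bibitem{ZZC} Q. Zhao, Y. Zhou, and A. M. Childs, Entanglement accelerates quantum simulation, arXiv:2406.02379.
\bibitem{ADA} H. Zhao, M. Bukov, M. Heyl, and R. Moessner, PRX Quantum \textbf{4}, 030319 (2023); see also arXiv:2307.10327.
\bibitem{Ren} S. Ren, M. Bukov, M. Heyl, R. Moessner, and H. Zhao, Measurement-efficient strategy for an adaptive Trotter algorithm, arXiv:2612.41936.
\bibitem{Rendon} G. Rendon, J. Watkins, and N. Wiebe, Improved accuracy for Trotter simulations using Chebyshev interpolation, arXiv:2212.14144.
\bibitem{Dion} M. Dion and B. D'Anjou, Estimating the Trotter error via phase analysis, arXiv:2611.33438.
\bibitem{Tran} M. C. Tran, S.-K. Chu, Y. Su, A. M. Childs, and A. V. Gorshkov, Phys. Rev. Lett. \textbf{124}, 220502 (2020).
\bibitem{Layden} D. Layden, Phys. Rev. Lett. \textbf{128}, 210501 (2022).
\bibitem{Auzinger} W. Auzinger, O. Koch, and M. Thalhammer, J. Comput. Appl. Math. \textbf{236}, 2643 (2012).
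\bibitem{Hairer} E. Hairer, S. P. N{\o}rsett, and G. Wanner, \textit{Solving Ordinary Differential Equations I}, 2nd ed. (Springer, Berlin, 1993).
\bibitem{Kimmel} S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A \textbf{92}, 062315 (2015).
\bibitem{Gorin} T. Gorin, T. Prosen, T. H. Seligman, and M. \v{Z}nidari\v{c}, Phys. Rep. \textbf{435}, 33 (2006).
\bibitem{BGM} S. Bravyi, D. Gosset, and R. Movassagh, Nat. Phys. \textbf{17}, 337 (2021).
\bibitem{Wild} D. S. Wild and \'A. M. Alhambra, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{Khatri} S. Khatri, R. LaRose, A. Poremba, L. Cincio, A. T. Sornborger, and P. J. Coles, Quantum \textbf{3}, 140 (2019).
\bibitem{Karch} S. Karch \textit{et al.}, Probing quantum many-body dynamics using subsystem Loschmidt echos, arXiv:2501.16995.
\bibitem{Watson} J. D. Watson and J. Watkins, Exponentially reduced circuit depths using Trotter error mitigation, arXiv:2408.14385.
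\bibitem{Wang} X. Wang \textit{et al.}, Trotter error compensation with polylogarithmic precision and nested-commutator scaling without ancillas, arXiv:2607.11856.
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{BHV} S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{BDL} S. Bravyi, D. DiVincenzo, and D. Loss, Commun. Math. Phys. \textbf{284}, 481 (2008).
\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. \textbf{26}, 1510 (1997).
\end{thebibliography}

\end{document}
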